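\documentclass[runningheads,11pt]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\nec}{\mathit{nec}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ov}[1]{\overline{#1}}
\begin{document}
\pagestyle{headings}
\title{A short proof of the FPT algorithms for vertex subset and vertex
partitioning problems using block merging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Vertex subset and vertex partitioning problems using block merging}
\institute{}
\maketitle

\begin{abstract}
Bui-Xuan, Telle and Vatshelle showed that vertex subset and vertex partitioning
problems can be solved along a decomposition tree in time single exponential in
its boolean-width or rank-width. We give a short proof of this theorem that uses
no partial solutions and no canonical representatives. The problem is written as
the minimum of a sum with one term for each block of a vertex partition. Merging
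two blocks gives a sum of the same form with the same minimum, and we merge until
one block is left. The exponential part of the runtime is the original one, and
the polynomial part drops from $n^4$ to $n^2$. A separate counting argument lowers
the dependence on the boolean-width $k$ from $2^{O(k^2)}$ to $2^{O(k\log k)}$.
We show that this count is tight, which answers a question of the same authors in
the negative.
\end{abstract}

\section{Introduction}

Many NP-hard graph problems become tractable when the graph can be split
recursively along cuts that carry little information. Width parameters measure
this information, and the aim is then to find algorithms that cover many problems
at once while depending mildly on the width. The vertex subset and vertex
partitioning problems of Telle and Proskurowski~\cite{TP97} are a standard test
case. They include Independent Set, Dominating Set, Perfect Code, $H$-Coloring and
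$H$-Covering. In each of them a vertex checks a solution by counting its neighbors
in $q$ chosen sets, up to some threshold $d$.

Bui-Xuan, Telle and Vatshelle~\cite{BTV09} solved all these problems on a given
decomposition tree (see also~\cite{ABRRTV10,BTV13}). Their runtime is
$O(n^4\cdot\nec_d^{\,3})$ for subset problems and $O(n^4\cdot\nec_d^{\,3q})$ for
partitioning problems, where $\nec_d$ bounds the number of count vectors that can
be produced across a cut of the tree. They also showed that $\nec_d\le 2^{dk^2}$
for boolean-width $k$. These algorithms, stated as Theorems~3 and~4 and
Corollaries~1 and~2 in~\cite{BTV09}, are the result that we prove again. We do not
need the comparisons between width parameters given in that paper.

The proofs that we know of all follow one plan. A table entry is declared to
describe the best partial solution that has a given effect on the outside and is
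correct under a given expectation from the outside. One then verifies that this
meaning passes from two children to their parent: partial solutions must be glued
in one direction and split in the other, and the expectations must be shown to
survive both operations. In~\cite{BTV09} this comes on top of a search for
canonical representatives, and it is done once for subsets and once for partitions.
The same plan underlies the extensions to global constraints by Bergougnoux and
Kant\'e~\cite{BK21} and by Gonzalez and Mann~\cite{GM24}, and the algorithms for
CNF formulas by S{\ae}ther, Telle and Vatshelle~\cite{STV14}.

In this paper we replace that verification by a self-reduction. The vertex set is
partitioned into blocks. Each block chooses a count vector, and pays a cost that
depends on its own choice and on the sum of the choices of the other blocks. For
blocks of size one this is the given problem. Any two blocks are seen by the
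others only through the sum of their choices, so they can be treated as one block.
The proof of this step is a regrouping of a minimum (Lemma~\ref{lem_merge}), and
it mentions neither solutions nor degree constraints. The decomposition tree
serves only to choose an order of merges in which the tables stay small.

The recurrence that comes out is the one of~\cite{BTV09}, including its loop over
triples; our contribution is the proof. Regrouping a minimum is the basic
principle of nonserial dynamic programming~\cite{BB72}. We list the count vectors
by two sweeps over the tree, as is done for formulas in~\cite{STV14}. To bound
their number by $2^{dk^2}$ we use an argument of Belmonte and
Vatshelle~\cite{BV13}, also presented in~\cite{OSV14}, which we give in full.

Finally, we determine how $\nec_d$ can grow with the boolean-width $k$. It was
asked in~\cite{BTV09} whether $\nec_d\le 2^{f(d)k}$ for some function $f$, and the
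lack of a tight bound for $d=2$ is noted in~\cite{BHB15}. We show that the worst
case is $2^{\Theta(k\log k)}$ for every fixed $d\ge2$. This part is not needed for
the proof of the original theorem.

\section{Framework}

Throughout, $G$ is a graph with vertex set $V$ and $n=|V|\ge2$. We write
$\ov A=V\setminus A$, $N(X)=\bigcup_{u\in X}N(u)$ and $[m]=\{1,\dots,m\}$.
The symbol $\log$ denotes the logarithm in base $2$.

\begin{definition}[Problems]\upshape
Let $\sigma$, $\rho$ and all entries of a $q\times q$ matrix $D_q$ be finite or
co-finite sets of natural numbers. Call $X\subseteq V$ a
\emph{$(\sigma,\rho)$-set} if $|N(v)\cap X|$ lies in $\sigma$ for all $v\in X$ and
in $\rho$ for all $v\notin X$. A \emph{vertex subset problem} asks for the least
or the greatest size of such a set. A \emph{vertex partitioning problem} asks
whether $V$ has a partition into possibly empty classes $V_1,\dots,V_q$ with
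$|N(v)\cap V_j|\in D_q[i,j]$ for all $i,j$ and all $v\in V_i$.
\end{definition}

The \emph{threshold} of a problem is the least $d\ge0$ such that each set $\mu$ in
its definition contains either all integers $t\ge d$ or none of them. Thus
$t\in\mu$ if and only if $\min(d,t)\in\mu$. The problem is fixed, so $d$ and $q$
are constants.

\begin{definition}[Decomposition tree]\upshape
A \emph{decomposition tree} $(T,\delta)$ of $G$ consists of a tree $T$ with all
internal nodes of degree three and a bijection $\delta$ from $V$ to its leaves.
Deleting an edge of $T$ splits the leaves, and hence $V$, into two sets $A$ and
$\ov A$. Both are called \emph{sides} of $(T,\delta)$.
\end{definition}

\begin{definition}[Width parameters]\upshape
For $X\subseteq A\subseteq V$, the \emph{$d$-neighborhood} of $X$ is the function
$v\mapsto\min(d,|N(v)\cap X|)$ on $\ov A$. Let $\nec_d(A)$ be the number of
distinct $d$-neighborhoods of subsets of $A$. Let $\beta(A)=\log\nec_1(A)$, so
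that there are $2^{\beta(A)}$ distinct \emph{unions} $N(X)\cap\ov A$ with
$X\subseteq A$. Let $\rk(A)$ be the $GF(2)$-rank of the $A\times\ov A$ adjacency
matrix. The maxima of $\nec_d$, $\beta$ and $\rk$ over all sides are called
$\nec_d(T,\delta)$, the \emph{boolean-width} and the \emph{rank-width} of
$(T,\delta)$, respectively.
\end{definition}

Note that $\nec_d(T,\delta)$ accounts for both sides of each cut. This is how the
quantity is used in~\cite{BTV09}, whose tables are indexed by both sides.

\section{Comparing $d$-neighborhoods to boolean-width and rank-width}

The following lemma is all that the original theorem requires from this section.

\begin{lemma}[cf.~\cite{BV13,BTV09}]\label{lem_count}
Let $A\subseteq V$ and $k=\min(\beta(A),\rk(A))$. Every $d$-neighborhood of a
subset of $A$ is that of a subset with at most $dk$ vertices, and
$\nec_d(A)\le2^{dk^2}$.
\end{lemma}
\begin{proof}
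Let $X\subseteq A$. For $i=1,\dots,d$, let
$X_i=X\setminus(R_1\cup\dots\cup R_{i-1})$ and choose an inclusion-minimal
$R_i\subseteq X_i$ with $N(R_i)\cap\ov A=N(X_i)\cap\ov A$. Put
$R=R_1\cup\dots\cup R_d$. If a vertex of $\ov A$ has a neighbor in $X\setminus R$,
then it has one in each of the $d$ disjoint sets $R_i$. Hence $R$ and $X$ have the
same $d$-neighborhood.

By minimality, each vertex of $R_i$ has a neighbor in $\ov A$ that is adjacent to
no other vertex of $R_i$. So the subsets of $R_i$ have distinct unions, and the
rows of $R_i$ in the $A\times\ov A$ adjacency matrix are independent. This gives
$|R_i|\le k$ and $|R|\le dk$. The rows of this matrix, together with the zero row,
take at most $2^k$ values, since each is a union and lies in the row space. After
padding with zero rows, a list of $\lfloor dk\rfloor$ of them determines the
$d$-neighborhood of $R$. There are at most $2^{dk^2}$ such lists.
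\qed
\end{proof}

For boolean-width one can do better by recording a few unions instead of $dk$
rows. The tool is a superimposed code~\cite{KS64}, obtained by the usual random
choice. The reader interested only in the short proof may go on to
Section~\ref{sec_algo}.

\begin{lemma}\label{lem_sharp}
If $d\ge2$ and $k=\beta(A)\ge1$, then
$\nec_d(A)\le2^{k\lceil2d^2\log(dk)\rceil}$.
\end{lemma}
\begin{proof}
Let $m=\lfloor dk\rfloor\ge2$ and $\ell=\lceil2d^2\log(dk)\rceil$. We claim that
there are $Q_1,\dots,Q_\ell\subseteq[m]$ such that, whenever $I\subseteq[m]$,
$|I|<d$ and $i\in[m]\setminus I$, some $Q_j$ contains $i$ and avoids $I$. Put each
element into each $Q_j$ independently with probability $1/d$. A given $Q_j$ serves
a given pair $(i,I)$ with probability at least
$\frac1d(1-\frac1d)^{d-1}\ge\frac1{ed}$. There are at most $m^d$ pairs, and
$m^de^{-\ell/(ed)}<1$ because $e\ln2<2$. The claim follows.

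Suppose that $I,J\subseteq[m]$ meet the same sets $Q_j$ and that $|I|<d$. The claim
gives $J\subseteq I$, so $|J|<d$, and then $I\subseteq J$ by symmetry. Hence, for
every $I\subseteq[m]$, the sets $Q_j$ that meet $I$ determine $\min(d,|I|)$.

By Lemma~\ref{lem_count}, any $d$-neighborhood is that of a set
$\{u_1,\dots,u_h\}\subseteq A$ with $h\le m$. Let
$U_j=N(\{u_i:i\in Q_j\cap[h]\})\cap\ov A$. A vertex $v\in\ov A$ lies in $U_j$
exactly when $Q_j$ meets $\{i\in[h]:u_i\in N(v)\}$. So the list $U_1,\dots,U_\ell$
determines the $d$-neighborhood, and there are at most $2^{k\ell}$ such lists.
\qed
\end{proof}

\begin{theorem}\label{theo_tight}
For fixed $d\ge2$, the largest value of $\nec_d(A)$, over all graphs and all sets
$A$ with $\beta(A)\le k$, is $2^{\Theta(k\log k)}$ as $k\to\infty$.
\end{theorem}
\begin{proof}
The upper bound is Lemma~\ref{lem_sharp}; if $\beta(A)<1$ then no edge leaves $A$
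and $\nec_d(A)=1$. For the lower bound, let $p=\lfloor k/2\rfloor$ and let $A$ and
$\ov A$ be two copies of a $p\times p$ board. Join a cell of $A$ to a cell of
$\ov A$ if they have the same row or the same column. The union $N(X)\cap\ov A$
depends only on the rows and columns met by $X$, so $\beta(A)\le2p\le k$. For a
permutation $\pi$ of $[p]$, take $X=\{(i,\pi(i)):i\in[p]\}$. The cell $(i,j)$ of
$\ov A$ has one neighbor in $X$ if $j=\pi(i)$, and two otherwise. Therefore
$\nec_d(A)\ge p!$.
\qed
\end{proof}

\section{Algorithms}\label{sec_algo}

We treat both kinds of problems at once. Fix $q\ge1$, $d\ge0$ and a cost function
$c:\{0,1\}^q\times\{0,\dots,d\}^q\to\mathbb Z\cup\{\infty\}$. We will compute
\begin{equation}\label{eq_opt}
\OPT=\min_{s:V\to\{0,1\}^q}\ \sum_{v\in V}
c\Bigl(s(v),\ \min\Bigl(d,\sum_{u\in N(v)}s(u)\Bigr)\Bigr),
\end{equation}
where the truncation at $d$ is applied to each coordinate.

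\subsection{Merging blocks}

The \emph{signal} of an assignment $s:A\to\{0,1\}^q$ is the function
$v\mapsto\min(d,\sum_{u\in N(v)\cap A}s(u))$ on $\ov A$. Let $M(A)$ be the set of
signals of all assignments on $A$. A signal is a $q$-tuple of $d$-neighborhoods,
so $|M(A)|=\nec_d(A)^q$.

We add signals by $x\oplus y=\min(d,x+y)$, \emph{on the intersection of their
domains}. This operation is commutative and associative, since
$\min(d,\min(d,i)+j)=\min(d,i+j)$ for $i,j\ge0$. For disjoint $A$ and $B$, the
signal of an assignment on $A\cup B$ is the sum of the signals of its two
restrictions. Hence
\begin{equation}\label{eq_sum}
M(A\cup B)=\{a\oplus b:\ a\in M(A),\ b\in M(B)\}.
\end{equation}
The only member of $M(\emptyset)$ is the zero function on $V$, which we take as
the value of an empty sum. The only member of $M(V)$ is the empty function.

\begin{definition}[Block system]\upshape
A \emph{block system} is a partition $\mathcal P$ of $V$ into \emph{blocks},
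together with an arbitrary table
$f_A:M(A)\times M(\ov A)\to\mathbb Z\cup\{\infty\}$ for each block $A$. Its
\emph{value} is the minimum of
\begin{equation}\label{eq_value}
\sum_{A\in\mathcal P}f_A\Bigl(x_A,\bigoplus_{B\in\mathcal P\setminus\{A\}}x_B\Bigr)
\end{equation}
over all choices of one signal $x_A\in M(A)$ for each block $A$.
\end{definition}

By~\eqref{eq_sum}, the second argument of $f_A$ does lie in $M(\ov A)$.

\begin{lemma}\label{lem_start}
The system with blocks $\{v\}$, $v\in V$, and tables
\[
f_{\{v\}}(x,y)=\min\{\,c(s(v),y(v)):\ s:\{v\}\to\{0,1\}^q\text{ has signal }x\,\}
\]
has value $\OPT$.
\end{lemma}
\begin{proof}
Group the assignments $s$ in~\eqref{eq_opt} by the signals $x_v$ of their
restrictions to the sets $\{v\}$. Within a group, $y_v=\bigoplus_{u\ne v}x_u$ is
fixed, the term of $v$ equals $c(s(v),y_v(v))$, and the values $s(v)$ vary
independently. So the minimum over the group is $\sum_vf_{\{v\}}(x_v,y_v)$.
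\qed
\end{proof}

\begin{lemma}\label{lem_merge}
The value of a block system does not change when two blocks $A$ and $B$ are
replaced by the block $A\cup B$ with table
\begin{equation}\label{eq_merge}
f_{A\cup B}(x,y)=\min_{\substack{a\in M(A),\ b\in M(B)\\ a\oplus b=x}}
\bigl(f_A(a,b\oplus y)+f_B(b,a\oplus y)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Fix the signals of all other blocks, and let $y$ be their sum. With $x_A=a$ and
$x_B=b$, the expression~\eqref{eq_value} reads
\[
f_A(a,b\oplus y)+f_B(b,a\oplus y)+g(a\oplus b),
\]
where $g$ collects the terms of the other blocks, in which $a$ and $b$ occur only
through $a\oplus b$. Minimizing over the pairs with a given sum $x$ yields
$f_{A\cup B}(x,y)+g(x)$. This is~\eqref{eq_value} for the new system, and
by~\eqref{eq_sum} the sum $x$ ranges over exactly $M(A\cup B)$.
\qed
\end{proof}

\begin{theorem}\label{theo_opt}
Given $G$ and a decomposition tree $(T,\delta)$, the number $\OPT$ can be computed
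in time $O(n^2\cdot\nec_d(T,\delta)^{3q})$.
\end{theorem}
\begin{proof}
Root $T$ at a new node placed on one of its edges, and let $V_w$ be the set of
vertices mapped to leaves below the node $w$. Start with the system of
Lemma~\ref{lem_start}. Going bottom-up, merge at each internal node the blocks
$V_u$ and $V_{u'}$ of its children $u$ and $u'$. We end with the single block $V$.
Its table has one entry, which by Lemma~\ref{lem_merge} is $\OPT$.

For the runtime, let $K=\nec_d(T,\delta)^q$. Each of $V_w$ and $\ov{V_w}$ is a
side, or $V$, or $\emptyset$, and so has at most $K$ signals. We store the signals
of each set in a trie, so that summing, inserting or locating signals takes $O(n)$
time. Before merging, we list the signals of singletons and of $\emptyset$
directly. We then apply~\eqref{eq_sum} bottom-up to $V_w=V_u\cup V_{u'}$, and
top-down to $\ov{V_u}=V_{u'}\cup\ov{V_w}$. Each list, and each table of
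Lemma~\ref{lem_start}, costs $O(nK^2)$ time. A table~\eqref{eq_merge} is filled by
one pass over the at most $K^3$ triples $(a,b,y)$, in $O(nK^3)$ time; its finite
entries are integers of absolute value $O(n)$. There are $O(n)$ lists and tables.
\qed
\end{proof}

\subsection{Vertex subset and vertex partitioning problems}

It remains to choose the cost function.

\begin{theorem}\label{theo_main}
Given $G$ and a decomposition tree $(T,\delta)$, a vertex subset problem with
threshold $d$ can be solved in time $O(n^2\cdot\nec_d(T,\delta)^3)$, and a vertex
partitioning problem with $q$ classes and threshold $d$ in time
$O(n^2\cdot\nec_d(T,\delta)^{3q})$.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{theo_opt}; all costs not specified below are $\infty$.

For a subset problem take $q=1$, with $c(0,t)=0$ for $t\in\rho$ and $c(1,t)=1$ for
$t\in\sigma$. The assignments of finite cost are the indicator functions of the
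$(\sigma,\rho)$-sets, and the cost is the size of the set. To maximize, use $-1$
in place of $1$.

For a partitioning problem let $\mathbf e_i$ be the $i$th unit vector, and put
$c(\mathbf e_i,t)=0$ if $t_j\in D_q[i,j]$ for all $j$. The assignments of finite
cost correspond to the required partitions, through $V_i=s^{-1}(\mathbf e_i)$.
\qed
\end{proof}

\begin{corollary}\label{cor_width}
Suppose that $G$ is given with a decomposition tree of boolean-width or rank-width
$k$, or with a clique-width expression using $k$ labels. Then the two kinds of
problems can be solved in time $O(n^2\cdot2^{3dk^2})$ and
$O(n^2\cdot2^{3qdk^2})$, respectively.
\end{corollary}
\begin{proof}
For decomposition trees, combine Theorem~\ref{theo_main} with
Lemma~\ref{lem_count}. The disjoint unions of a clique-width expression form a
decomposition tree once the root is suppressed. If $A$ is the vertex set of a
subexpression, then vertices with equal labels in it have the same neighbors in
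$\ov A$. So $\rk(\ov A)=\rk(A)\le k$, and this tree has rank-width at most $k$.
\qed
\end{proof}

This completes the proof of the original theorem. Using Lemma~\ref{lem_sharp} in
place of Lemma~\ref{lem_count} when $d\ge2$, and $\nec_d\le\nec_1$ when $d\le1$,
we get the following improvement.

\begin{corollary}\label{cor_sharp}
Given a decomposition tree of boolean-width at most $k$, where $k\ge2$, every
vertex subset or vertex partitioning problem can be solved in time
$2^{O(k\log k)}\cdot n^2$.
\end{corollary}

\begin{remark}
If no tree is given, one can use the algorithm of Hlin\v{e}n\'y and
Oum~\cite{HO08}, which in time $f(k)\cdot n^3$ finds a decomposition tree of
rank-width at most $k$ or reports that none exists. We have
$\rk(A)\le2^{\beta(A)}$, since independent rows are distinct unions, and we saw
above that rank-width is at most clique-width. Hence the problems are FPT in each
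of the three parameters also when only $G$ is given.
\end{remark}

\section{Conclusion and Perspectives}

Lemma~\ref{lem_merge} uses only identity~\eqref{eq_sum} and the fact that $\oplus$
is commutative and associative. It therefore applies as it stands to other ways of
counting neighbors, such as counting modulo an integer. Moreover,
Lemmas~\ref{lem_start} and~\ref{lem_merge} both split a finite set of choices into
disjoint groups. They remain valid with $(+,\times)$ in place of $(\min,+)$, so
the same proof counts solutions.

The question in~\cite{BTV09} was phrased for boolean matrices: is the number of
sums of rows truncated at $d$ bounded by the number of boolean sums of rows, raised
to a power depending only on $d$? By Theorem~\ref{theo_tight} it is not. By
Lemma~\ref{lem_sharp} it is, once the power is multiplied by a double logarithm of
the number of boolean sums. We recall, without having confirmed it, that this
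second form is posed as a question in~\cite{ABRRTV10}. The negative answer to the
first form may therefore have been known, and we claim no priority for it.

For rank-width $k$ the quadratic exponent in Corollary~\ref{cor_width} is needed:
under the Exponential Time Hypothesis, Independent Set has no
$2^{o(k^2)}n^{O(1)}$ algorithm~\cite{BKN23}. For boolean-width,
Theorem~\ref{theo_tight} limits only algorithms that list all $d$-neighborhoods.
Is there a vertex subset problem for which Corollary~\ref{cor_sharp} is optimal
under the same hypothesis? And can the factor $d^2$ in Lemma~\ref{lem_sharp} be
replaced by $d$?

\begin{thebibliography}{99}

\bibitem{ABRRTV10}
I.~Adler, B.-M. Bui-Xuan, Y.~Rabinovich, G.~Renault, J.~A. Telle, and M.~Vatshelle.
On the boolean-width of a graph: structure and applications.
In {\em Proc. WG}, 2010.

\bibitem{BV13}
R.~Belmonte and M.~Vatshelle.
Graph classes with structured neighborhoods and algorithmic applications.
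{\em Theoret. Comput. Sci.}, 511:54--65, 2013.

\bibitem{BK21}
B.~Bergougnoux and M.~M. Kant\'e.
More applications of the $d$-neighbor equivalence: acyclicity and connectivity
constraints. {\em SIAM J. Discrete Math.}, 35, 2021. arXiv:1805.11275.

\bibitem{BKN23}
B.~Bergougnoux, T.~Korhonen, and J.~Nederlof.
Tight lower bounds for problems parameterized by rank-width.
In {\em Proc. STACS}, 2023. arXiv:2210.02117.

\bibitem{BB72}
U.~Bertel\`e and F.~Brioschi.
{\em Nonserial Dynamic Programming}. Academic Press, 1972.

\bibitem{BHB15}
C.~B. ten Brinke, F.~J.~P. van Houten, and H.~L. Bodlaender.
Practical algorithms for linear boolean-width. arXiv:1509.07687, 2015.

\bibitem{BTV09}
B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle.
Fast FPT algorithms for vertex subset and vertex partitioning problems using
neighborhood unions. arXiv:0903.4796, 2009.

\bibitem{BTV13}
B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle.
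Fast dynamic programming for locally checkable vertex subset and vertex
partitioning problems. {\em Theoret. Comput. Sci.}, 511:66--76, 2013.

\bibitem{GM24}
C.~L. Gonzalez and F.~Mann.
On $d$-stable locally checkable problems parameterized by mim-width.
{\em Discrete Appl. Math.}, 347:1--22, 2024.

\bibitem{HO08}
P.~Hlin\v{e}n\'y and S.~Oum.
Finding branch-decompositions and rank-decompositions.
{\em SIAM J. Comput.}, 38(3):1012--1032, 2008.

\bibitem{KS64}
W.~H. Kautz and R.~C. Singleton.
Nonrandom binary superimposed codes.
{\em IEEE Trans. Inform. Theory}, 10(4):363--377, 1964.

\bibitem{OSV14}
S.~Oum, S.~H. S{\ae}ther, and M.~Vatshelle.
Faster algorithms for vertex partitioning problems parameterized by clique-width.
{\em Theoret. Comput. Sci.}, 535:16--24, 2014.

\bibitem{STV14}
S.~H. S{\ae}ther, J.~A. Telle, and M.~Vatshelle.
Solving MaxSAT and \#SAT on structured CNF formulas. arXiv:1402.6485, 2014.

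\bibitem{TP97}
J.~A. Telle and A.~Proskurowski.
Algorithms for vertex partitioning problems on partial $k$-trees.
{\em SIAM J. Discrete Math.}, 10(4):529--550, 1997.

\end{thebibliography}
\end{document}
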